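# Consistency of torsorial actions on $G$-crossed braided tensor categories by normal ordering

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Aasen, Bonderson, and Knapp describing how an $\mathcal A$-valued 2-cocycle and a $\mathrm U(1)$-valued 3-cochain act on the basic data of a $G$-crossed braided tensor category. When the Abelian lines inserted by the 2-cocycle are moved to the left of all defects, the elementary moves of the new theory factor into old moves and maps between invertible objects. The pentagon equation, both heptagon equations, and the relative obstruction are read off from this one factorization. The proof allows fusion multiplicities, non-modular theories, and anomalous theories. It also derives the explicit $F$-, $R$-, $U$-, and $\eta$-symbols, and corrects one misplaced factor in the $U$-symbols.

## I. Introduction

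A $G$-crossed braided tensor category $\mathcal C_G^\times$ enlarges a braided tensor category (BTC) $\mathcal C_0$ by a sector $\mathcal C_g$ of defects for each element of a symmetry group $G$ [1–3]. For modular $\mathcal C_0$, it describes a $(2+1)$D symmetry enriched topological phase. Its basic data are fusion rules and $F$-, $R$-, $U$-, and $\eta$-symbols, constrained by one pentagon and two heptagon equations.

Solutions are related by torsorial actions of $H^2_{[\rho]}(G,\mathcal A)$ and $H^3(G,\mathrm U(1))$, where $\mathcal A$ is the group of Abelian charges of $\mathcal C_0$ [2]. The $H^3$ action is easy to verify. It glues in a symmetry protected topological (SPT) phase, so each consistency equation is a product of two independent ones. The $H^2$ action is harder, because it attaches an Abelian "phantom" line to every vertex, and these lines braid with the defects. Aasen, Bonderson, and Knapp [4] found the resulting basic data and showed that only the pentagon equation can be obstructed.

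In this work, we show that the $H^2$ action also becomes a product in a suitable basis. The basis is obtained by *normal ordering*, that is, by sliding every phantom behind the defects to the far left. One lemma, whose main step is a two-line calculation, factors the elementary moves in this basis. The consistency equations then reduce to the old equations and to equations between invertible objects. For the pentagon, the latter gives the obstruction. For the heptagons, it is solved by division.

We know of two earlier proofs. Ref. [4] treats the three equations separately, each by its own closed sequence of diagrams, after positing two auxiliary operators to define the $U$- and $\eta$-symbols. Ref. [5] constructs the action for non-anomalous fusion categories, under the name of $G$-crossed zesting. It works diagrammatically in a strictified category [6] and invokes the equivalence between central and $G$-crossed extensions [7]. Our proof needs no separate diagram chases, no ansatz, no strictification, and no extension theory. Its only outside ingredient is Mac Lane's coherence argument for associators.

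The construction and the theorem are those of Ref. [4], which builds on Refs. [2, 8–10] and already isolates certain operations on phantom lines. For braided zesting, braid group representations and link invariants are known to factor into an old part and a phantom part [10–12]. Zesting by transparent phantoms has been described as a condensed fiber product [13]. Our ordering map is a variant of the standard map that makes the tensor product of a braided category a monoidal functor [14]. The contribution here is to prove the factorization first, in the crossed setting, and to deduce consistency from it.

Section II states the theorem. Section III proves the factorization lemma, and Section IV deduces the consistency conditions. Section V evaluates the explicit symbols, and Section VI gives an example. Definitions and conventions are collected in Appendix A.

## II. Basic data of the torsored theory

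By a *theory* we mean basic data satisfying both heptagon equations, and the pentagon equation up to a phase $\mathscr O(g,h,k,l)$ that equals $1$ if any argument is the identity $0\in G$. A $G$-crossed BTC is a theory with $\mathscr O=1$. We write $\bar g=g^{-1}$, $g^k=\bar kgk$, and ${}^ga=\rho_g(a)$. Juxtaposition denotes $\otimes$.

Fix a theory, a normalized cocycle $t\in Z^2_{[\rho]}(G,\mathcal A)$, and a normalized cochain $\chi\in C^3(G,\mathrm U(1))$, called $\mathscr X$ in Ref. [4]. Set

$$q_{g,h}=\bar t_{g,h}\,t_{h,g^h}\in\mathcal A. \tag{1}$$

The torsored theory has the same charges, with

$$\widehat N_{a_gb_h}^{c}=N_{ab}^{\bar t_{g,h}c},\qquad \widehat\rho_k(a_g)=q_{kg\bar k,k}\,{}^ka. \tag{2}$$

Its symbols are assembled from four building blocks. Two are phases depending on a charge $y$:

$$\xi_{g,h,k}(y)=\chi(g,h,k)\frac{F^{t_{g,hk},\,{}^gt_{h,k},\,y}}{F^{t_{gh,k},\,t_{g,h},\,y}},\qquad {}^g\sigma_{h,k}(y)=U_g({}^gt_{h,k},{}^gq_{h,k})\,F^{{}^gt_{h,k},\,{}^gq_{h,k},\,y}, \tag{3}$$

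with $\sigma={}^0\sigma$. The other two, for $p\in\mathcal A$, are

$$L^{p,a,b}_y=\big(F^{p,a,b}_{py}\big)^{-1},\qquad K^{a_g,p,b}_y=\big(F^{{}^gp,a,b}_{{}^gp\,y}\big)^{-1}\big(R^{{}^gp,a}\big)^{-1}F^{a,p,b}_{{}^gp\,y}. \tag{4}$$

Fusion with $p$ fixes all intermediate charges in Eq. (4), so these are matrices in a single vertex index. The new symbols are as follows.

With $e'=\bar t_{g,h}e$, $f'=\bar t_{h,k}f$, and $y=\bar t_{g,h}\bar t_{gh,k}d$,

$$\big[\widehat F^{a_gb_hc_k}_d\big]_{(e,i,j)(f,m,n)}=\xi_{g,h,k}(y)\sum_{j',n'}\big[(L^{t_{g,h},e',c}_y)^{-1}\big]_{jj'}\big[F^{abc}_y\big]_{(e',i,j')(f',m,n')}\big[K^{a,t_{h,k},f'}_y\big]_{n'n}. \tag{5}$$

With $a'=\bar q_{g,h}a$ and $y=\bar t_{h,g^h}c$,

$$\widehat R^{a_gb_h}_c=\sigma_{g,h}(y)\,R^{a'b}_y\,L^{q_{g,h},a',b}_y. \tag{6}$$

With $a'=\bar q_{g,k}a$, $b'=\bar q_{h,k}b$, $y''=\bar t_{g,h}c$, $y'={}^g\bar q_{h,k}\,y''$, and $y=\bar q_{g,k}y'$,

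$$\begin{aligned}\widehat U_k(a_g,b_h;c)={}&\frac{\sigma_{g,k}(y)\;\xi_{g,k,h^k}(y')\;{}^g\sigma_{h,k}(y')}{\sigma_{gh,k}(\bar q_{gh,k}c)\;\xi_{k,g^k,h^k}(y)\;\xi_{g,h,k}(y'')}\\&\times U_k({}^kt_{g^k,h^k},y)\;U_k(a',b';y)\,L^{q_{g,k},a',b'}_y\,K^{a,q_{h,k},b'}_{y'}.\end{aligned} \tag{7}$$

With $x'=\bar q_{k,gh}x$ and $x''=\bar q_{k,g}x$,

$$\begin{aligned}\widehat\eta_{x_k}(g,h)={}&\frac{\xi_{g,k^g,h}(x'')\;\sigma_{k,gh}(t_{g,h}x')}{\xi_{k,g,h}(x)\;\sigma_{k,g}(x'')\;{}^g\sigma_{k^g,h}(x')\;\xi_{g,h,k^{gh}}(x')}\\&\times\eta_{x'}(g,h)\,U_g({}^gq_{k^g,h},x')\,\frac{R^{{}^kt_{g,h},\,x}\,R^{x',\,t_{g,h}}}{F^{q_{k,gh},\,x',\,t_{g,h}}}.\end{aligned} \tag{8}$$

The relative obstruction [2, 8, 9] is

$$\begin{aligned}\mathscr O_r(g,h,k,l)={}&\eta_{{}^{gh}t_{k,l}}(g,h)\,\frac{U_g({}^gt_{h,kl},{}^{gh}t_{k,l})}{U_g({}^gt_{hk,l},{}^gt_{h,k})}\,R^{{}^{gh}t_{k,l},\,t_{g,h}}\\&\times\frac{F^{t_{ghk,l},\,t_{gh,k},\,t_{g,h}}}{F^{t_{ghk,l},\,t_{g,hk},\,{}^gt_{h,k}}}\;\frac{F^{t_{g,hkl},\,{}^gt_{hk,l},\,{}^gt_{h,k}}}{F^{t_{g,hkl},\,{}^gt_{h,kl},\,{}^{gh}t_{k,l}}}\;\frac{F^{t_{gh,kl},\,t_{g,h},\,{}^{gh}t_{k,l}}}{F^{t_{gh,kl},\,{}^{gh}t_{k,l},\,t_{g,h}}}.\end{aligned} \tag{9}$$

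**Theorem** (Aasen, Bonderson, and Knapp). *For every theory and every $t$ and $\chi$, the data (2) and (5)–(8) form a theory. More precisely:*

*(a) The pentagon equation holds up to*

$$\widehat{\mathscr O}=\mathrm d\chi\;\mathscr O_r\;\mathscr O. \tag{10}$$

*(b) Both heptagon equations hold. Given $\widehat F$ and $\widehat R$, the symbols $\widehat U$ and $\widehat\eta$ are their only solution.*

*In particular, a $G$-crossed BTC is sent to a $G$-crossed BTC exactly when $\mathrm d\chi=\mathscr O_r^{-1}$. Such a $\chi$ exists exactly when $[\mathscr O_r]\in H^4(G,\mathrm U(1))$ is trivial.*

On $\mathcal C_0$, these formulas change only $\eta_x(g,h)$, multiplying it by the monodromy of $x$ with $t_{g,h}$. Multiplying $\chi$ by a 3-cocycle multiplies the data by those of the corresponding SPT phase. These are therefore the two torsor actions in the classification of extensions of a modular category [2, 3]. We do not use that classification, and we do not discuss the separate results of Ref. [4] on relabeling and composition.

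## III. Normal ordering of phantom lines

The $F$-, $R$-, $U$-, and $\eta$-symbols are the matrices of natural isomorphisms $\alpha$, $\beta$, $\mu$, and $\gamma$, listed in Eq. (A1). In this section $X,Y,Z$ are arbitrary objects of degrees $g,h,k$. A *phantom* is an invertible object of $\mathcal C_0$.

We omit identity factors and brackets. Omitting brackets is legitimate even when $\mathscr O\neq1$, because our words contain at most three letters of nontrivial degree (Appendix A). The objects $X,Y,Z$ always count as single letters.

For phantoms $r,s$, we also leave implicit the maps $\mu:{}^g(rY)\to{}^gr\,{}^gY$ and $\gamma:{}^g({}^hs)\to{}^{gh}s$. In this notation the heptagon equations give

$$\beta_{X,rY}=\beta_{X,Y}\circ\beta_{X,r},\qquad \beta_{XY,s}=\beta_{X,{}^hs}\circ\beta_{Y,s}. \tag{11}$$

The cocycle condition and Eq. (1) provide isomorphisms

$$\xi_{g,h,k}:t_{gh,k}\,t_{g,h}\to t_{g,hk}\,{}^gt_{h,k},\qquad \sigma_{g,h}:t_{h,g^h}\to t_{g,h}\,q_{g,h}. \tag{12}$$

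Here $\xi_{g,h,k}$ sends the basis vertex of its source to $\chi(g,h,k)$ times that of its target, and $\sigma_{g,h}$ is a basis vertex. Following Ref. [4], define

$$\begin{aligned}X\widehat\otimes Y&=t_{g,h}(XY),&\widehat\alpha_{X,Y,Z}&=\beta_{X,t_{h,k}}^{-1}\circ\xi_{g,h,k},\\ \widehat\rho_g(Y)&=q_{gh\bar g,g}\,{}^gY,&\widehat\beta_{X,Y}&=\sigma_{gh\bar g,g}\otimes\beta_{X,Y}.\end{aligned} \tag{13}$$

The maps $\widehat\mu$ and $\widehat\gamma$ will come out of the proof.

An *ordering* of a homogeneous object $A$ is an isomorphism $A\to pX$ with $p$ a phantom. We write $A\sim(p\,|\,X)$. Every object has the *bare* ordering $A\sim(1\,|\,A)$. Orderings $A\sim(p\,|\,X)$ and $B\sim(r\,|\,Y)$ induce orderings

$$A\widehat\otimes B\sim(t_{g,h}\,{}^gr\,p\;|\;XY),\qquad \widehat\rho_g(B)\sim(q_{gh\bar g,g}\,{}^gr\;|\;{}^gY). \tag{14}$$

The first slides $r$ behind $pX$ using $\beta_{pX,r}$, and the second uses $\mu$.

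A morphism between ordered objects *factors as* $(\phi\,|\,f)$ if conjugating it by the orderings gives $\phi\otimes f$, with $\phi$ a map of phantoms. Factorizations compose and invert componentwise.

**Lemma.** *Let $A\sim(p\,|\,X)$, $B\sim(r\,|\,Y)$, and $C\sim(s\,|\,Z)$.*

1. *If morphisms out of $A$ and $B$ factor as $(\phi\,|\,f)$ and $(\psi\,|\,f')$, their $\widehat\otimes$-product factors as $(1\otimes{}^g\psi\otimes\phi\;|\;f\otimes f')$.*
2. *The associator $\widehat\alpha_{A,B,C}$ factors as $\big(\xi_{g,h,k}\circ\beta^{-1}_{t_{g,h},{}^{gh}s}\;\big|\;\alpha_{X,Y,Z}\big)$. For bare $C$ this is $(\xi_{g,h,k}\,|\,\alpha_{X,Y,Z})$.*
3. *For bare $A=X$, the braiding $\widehat\beta_{X,B}$ factors as $(\sigma_{gh\bar g,g}\,|\,\beta_{X,Y})$.*

*Proof.* By naturality we may take $A=pX$, $B=rY$, and $C=sZ$. Part 1 is the naturality of $\beta_{pX,r}$. Part 3 is the first identity in Eq. (11), since $\beta_{X,r}$ is the ordering of the source and the target is already in order.

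For part 2, the source is $t_{gh,k}\,t_{g,h}\,A\,B\,sZ$ and the target is $t_{g,hk}\,A\,t_{h,k}\,B\,sZ$. Put $N=\beta_{A,r}\circ\beta_{AB,s}$. By naturality and Eq. (11), their orderings are

$$\begin{aligned}n_{\rm source}&=\beta_{t_{g,h}{}^gr\,AY,\;s}\circ\beta_{A,r}=\beta_{A,r}\circ\beta_{t_{g,h}AB,\;s}=\beta_{t_{g,h},{}^{gh}s}\circ N,\\ n_{\rm target}&=\beta_{A,\;t_{h,k}{}^hs\,r}\circ\beta_{B,s}=\beta_{A,r}\circ\beta_{A,{}^hs}\circ\beta_{B,s}\circ\beta_{A,t_{h,k}}=N\circ\beta_{A,t_{h,k}}.\end{aligned}$$

The maps $N$ and $\xi_{g,h,k}$ act on different factors, so they commute. Hence

$$n_{\rm target}\circ\widehat\alpha\circ n_{\rm source}^{-1}=\xi_{g,h,k}\circ\beta^{-1}_{t_{g,h},{}^{gh}s}.$$

This acts only on phantoms. Restoring the brackets supplies $\alpha_{X,Y,Z}$. ∎

## IV. Consistency conditions and the obstruction

Give each input object of a consistency equation its bare ordering, and order all products by Eq. (14). In the pentagon, and in the five-step sides $B^U$ and $B^\eta$ of the heptagons (A3), every braiding has a bare first argument. By the Lemma, each of these paths in the new theory factors, and *its second component is the same path in the old theory*. It remains to list the first components.

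### A. The pentagon equation

Take inputs of degrees $g,h,k,l$. The three-step side of Eq. (A2) has first component

$$\begin{aligned}t_{ghk,l}\,t_{gh,k}\,t_{g,h}&\xrightarrow{\xi_{g,h,k}}t_{ghk,l}\,t_{g,hk}\,{}^gt_{h,k}\xrightarrow{\xi_{g,hk,l}}t_{g,hkl}\,{}^gt_{hk,l}\,{}^gt_{h,k}\\&\xrightarrow{{}^g\xi_{h,k,l}}t_{g,hkl}\,{}^gt_{h,kl}\,{}^{gh}t_{k,l},\end{aligned} \tag{15}$$

and the two-step side has first component

$$\begin{aligned}t_{ghk,l}\,t_{gh,k}\,t_{g,h}&\xrightarrow{\xi_{gh,k,l}}t_{gh,kl}\,{}^{gh}t_{k,l}\,t_{g,h}\xrightarrow{\beta^{-1}}t_{gh,kl}\,t_{g,h}\,{}^{gh}t_{k,l}\\&\xrightarrow{\xi_{g,h,kl}}t_{g,hkl}\,{}^gt_{h,kl}\,{}^{gh}t_{k,l}.\end{aligned} \tag{16}$$

These are isomorphisms between the same two invertible objects, so their ratio is a phase $\omega$. The second components have ratio $\mathscr O$. Thus $\widehat{\mathscr O}=\omega\,\mathscr O$.

To find $\omega$, use left-nested fusion trees. An arrow acting on the first two factors contributes its value of $\chi$. An arrow $prs\to pr's'$ acting on the last two contributes $F^{p,r,s}/F^{p,r',s'}$ times its own coefficient. The three arrows of this second kind are $\xi_{g,h,k}$, ${}^g\xi_{h,k,l}$, and $\beta^{-1}$, with coefficients

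$$\chi(g,h,k),\qquad \chi(h,k,l)\,\eta_{{}^{gh}t_{k,l}}(g,h)\frac{U_g({}^gt_{h,kl},{}^{gh}t_{k,l})}{U_g({}^gt_{hk,l},{}^gt_{h,k})},\qquad \big(R^{{}^{gh}t_{k,l},\,t_{g,h}}\big)^{-1}.$$

The $U$ and $\eta$ factors come from the implicit maps $\mu^{\pm1}$ and $\gamma$. Therefore $\omega=\mathrm d\chi\,\mathscr O_r$, which is Eq. (10).

### B. The $U$ heptagon equation

Let $X,Y,Z$ have degrees $k,g^k,h^k$. Then $\widehat B^U$ factors as $(\phi_U\,|\,B^U)$, where

$$\begin{aligned}\phi_U:\ t_{k,(gh)^k}\,{}^kt_{g^k,h^k}&\xrightarrow{\xi^{-1}_{k,g^k,h^k}}t_{gk,h^k}\,t_{k,g^k}\xrightarrow{\sigma_{g,k}}t_{gk,h^k}\,t_{g,k}\,q_{g,k}\\&\xrightarrow{\xi_{g,k,h^k}}t_{g,hk}\,{}^gt_{k,h^k}\,q_{g,k}\xrightarrow{{}^g\sigma_{h,k}}t_{g,hk}\,{}^gt_{h,k}\,{}^gq_{h,k}\,q_{g,k}\\&\xrightarrow{\xi^{-1}_{g,h,k}}t_{gh,k}\,t_{g,h}\,{}^gq_{h,k}\,q_{g,k}.\end{aligned} \tag{17}$$

By part 3 of the Lemma, $\widehat\beta_{X,Y\widehat\otimes Z}$ factors as $(\sigma_{gh,k}\,|\,\beta_{X,YZ})$. Since $t_{gh,k}$ is invertible, there is a unique isomorphism

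$$u:q_{gh,k}\,{}^kt_{g^k,h^k}\to t_{g,h}\,{}^gq_{h,k}\,q_{g,k}\quad\text{with}\quad 1_{t_{gh,k}}\otimes u=\phi_U\circ\sigma_{gh,k}^{-1}. \tag{18}$$

Let $\widehat\mu:\widehat\rho_k(Y\widehat\otimes Z)\to\widehat\rho_kY\,\widehat\otimes\,\widehat\rho_kZ$ be the map that factors as $(u\,|\,\mu)$. It is natural in $Y$ and $Z$, and it depends on $X$ only through $k$. The new heptagon equation is

$$\widehat B^U=(\widehat\mu\,\widehat\otimes\,1_X)\circ\widehat\beta_{X,Y\widehat\otimes Z}.$$

Its first component is Eq. (18) and its second is the old heptagon equation, so it holds.

### C. The $\eta$ heptagon equation

Let $X,Y,Z$ have degrees $g,h,k^{gh}$, and put $W=\widehat\rho_g\widehat\rho_hZ$. Then $\widehat B^\eta$ factors as $(\phi_\eta\,|\,B^\eta)$, where

$$\begin{aligned}\phi_\eta:\ t_{gh,k^{gh}}\,t_{g,h}&\xrightarrow{\xi_{g,h,k^{gh}}}t_{g,k^gh}\,{}^gt_{h,k^{gh}}\xrightarrow{{}^g\sigma_{k^g,h}}t_{g,k^gh}\,{}^gt_{k^g,h}\,{}^gq_{k^g,h}\\&\xrightarrow{\xi^{-1}_{g,k^g,h}}t_{kg,h}\,t_{g,k^g}\,{}^gq_{k^g,h}\xrightarrow{\sigma_{k,g}}t_{kg,h}\,t_{k,g}\,q_{k,g}\,{}^gq_{k^g,h}\\&\xrightarrow{\xi_{k,g,h}}t_{k,gh}\,{}^kt_{g,h}\,q_{k,g}\,{}^gq_{k^g,h}.\end{aligned} \tag{19}$$

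The source of $\widehat B^\eta$ is already in order, and its target is ordered by $\beta_{W,t_{g,h}}$. The factorization therefore reads $\beta_{W,t_{g,h}}\circ\widehat B^\eta=\phi_\eta\otimes B^\eta$.

Cancelling invertible objects on both sides, define $\widehat\gamma:W\to\widehat\rho_{gh}Z$ by

$$1_{t_{k,gh}}\otimes\widehat\gamma\otimes1_{t_{g,h}}=\big(\sigma_{k,gh}\otimes\beta_{t_{g,h},{}^{gh}Z}\big)\circ\big(\phi_\eta^{-1}\otimes\gamma\big)\circ\beta_{W,t_{g,h}}. \tag{20}$$

This is natural in $Z$, and it depends on $X$ and $Y$ only through $g$ and $h$. Using the old heptagon equation twice,

$$(\widehat\gamma\,\widehat\otimes\,1_{X\widehat\otimes Y})\circ\widehat B^\eta=\sigma_{k,gh}\otimes\big(\beta_{t_{g,h},{}^{gh}Z}\circ\beta_{XY,Z}\big)=\sigma_{k,gh}\otimes\beta_{t_{g,h}XY,\,Z}=\widehat\beta_{X\widehat\otimes Y,Z}.$$

This is the new heptagon equation.

Finally, the two heptagons determine $\widehat\mu\,\widehat\otimes\,1$ and $\widehat\gamma\,\widehat\otimes\,1$ from $\widehat\alpha$ and $\widehat\beta$. Tensoring with a nonzero object is faithful, so $\widehat\mu$ and $\widehat\gamma$ are the only solution.

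## V. Evaluation of the basic data

To finish the proof, we check that $\widehat\alpha,\widehat\beta,\widehat\mu,\widehat\gamma$ have the matrices (5)–(8). As a basis of $\widehat V^{ab}_c$ we take the trees $c\to t_{g,h}\,c'\to t_{g,h}(ab)$. We identify the object $\widehat\rho_k(a)$ with a charge by its basis vertex. This gives Eq. (2).

Expand ordered objects in right-nested trees $p_1(p_2(\cdots(p_ny)))$, where $y$ is the total charge of the defects. Then $(\phi\,|\,f)$ acts as a phase times the matrix of $f$ in the channel $y$. The building blocks of Section II arise as follows.

- A map $\xi$ or ${}^g\sigma$ with total charge $y$ to its right contributes the phase in Eq. (3). The $F$-symbols there undo and restore the nesting.
- Absorbing a phantom into a left leg, $p(ab)\to(pa)b$, has matrix $L$.
- Absorbing a phantom into a right leg, ${}^gp\,(ab)\to({}^gp\,a)b\to(ap)b\to a(pb)$, has matrix $K$.

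The map $\widehat\alpha$ pulls $t_{g,h}$ out of the left leg $e$, applies $(\xi_{g,h,k}\,|\,\alpha)$, and absorbs $t_{h,k}$ into the right leg $f'$. This is Eq. (5).

The map $\widehat\beta$ applies $(\sigma_{g,h}\,|\,\beta)$ and absorbs $q_{g,h}$ into the left leg $a'$. This is Eq. (6).

For $\widehat\mu$, acting with $k$ on the two vertices of a basis tree gives the two $U_k$ factors of Eq. (7). The six arrows defining $u$ in Eqs. (17) and (18) give the fraction. Absorbing $q_{g,k}$ into $a'$ and then $q_{h,k}$ into $b'$ gives $LK$.

For $\widehat\gamma$, the two braidings in Eq. (20) give the two $R$ factors of Eq. (8). The implicit $\mu$ in $W$ gives $U_g$, and $\gamma$ gives $\eta_{x'}$. The five arrows of $\phi_\eta^{-1}$, together with $\sigma_{k,gh}$, give the first fraction. The last rebracketing $q_{k,gh}(x't_{g,h})\to(q_{k,gh}x')t_{g,h}$ gives the inverse $F$-symbol.

The new symbols are products of unitary matrices. Since $t$ and $\chi$ are normalized, substitution shows that they and $\widehat{\mathscr O}$ obey the normalizations of Appendix A. This proves the Theorem. ∎

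Expanding Eqs. (5) and (6) gives the formulas of Ref. [4], Sec. II, directly. For the other two, use the pentagon equation

$$\frac{F^{p,\,rs,\,y}\,F^{r,s,y}}{F^{p,\,r,\,sy}}=\frac{F^{pr,\,s,\,y}}{F^{p,r,s}},\qquad p,r,s\in\mathcal A. \tag{21}$$

In Eq. (8), apply it to $(p,r,s)=(t_{kg,h},t_{k,g},q_{k,g})$ and $(t_{g,k^gh},{}^gt_{k^g,h},{}^gq_{k^g,h})$. The result is exactly the $\widehat\eta$ of Ref. [4].

In Eq. (7), apply it to $(t_{gk,h^k},t_{g,k},q_{g,k})$ and $(t_{g,hk},{}^gt_{h,k},{}^gq_{h,k})$. The result is the $\widehat U$ of Ref. [4], except that the factor $F^{t_{g,hk},\,{}^gt_{h,k},\,{}^gq_{h,k}}$, printed there in the numerator, belongs in the denominator. The two expressions agree whenever the $F$-symbols of $\mathcal A$ are $\pm1$. The next example shows that the correction is needed in general.

## VI. Example: $\mathbb Z_3$ charges with trivial symmetry action

Let $\mathcal C_0$ have charges $\mathbb Z_3$, written additively, with $R=1$ and

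$$F^{112}=F^{221}=\lambda,\qquad F^{122}=F^{211}=\lambda^{-1},$$

all other $F$-symbols being $1$. These are the trivial data with the vertex in $V^{11}_2$ rescaled by a phase $\lambda$. Take $G=\mathbb Z_3^2$ and the product extension, whose symbols ignore group labels and have $U=\eta=1$.

Set $t_{g,h}=g_1h_2$ and $\chi=1$. For $g=h=(1,0)$ and $k=(0,1)$, we have $q_{g,k}=q_{h,k}=2$ and $q_{gh,k}=1$. The $U$ heptagon equation with inputs $0_k,0_g,0_h$ reads

$$\widehat R^{2_g0_k}\,\widehat F^{2_g0_k0_h}\,\widehat R^{2_h0_k}=\widehat F^{0_k0_g0_h}\;\widehat U_k(2_g,2_h;1_{gh})\;\widehat R^{1_{gh}0_k}\,\widehat F^{2_g2_h0_k}.$$

By Eqs. (5) and (6), every $\widehat F$ and $\widehat R$ here equals $1$, except $\widehat F^{2_g2_h0_k}=F^{212}/F^{122}=\lambda$. The equation therefore forces $\widehat U_k(2_g,2_h;1_{gh})=\lambda^{-1}$.

Eq. (7) gives this value, its only nontrivial factor being ${}^g\sigma_{h,k}(2)=F^{122}$. Placing $F^{112}$ in the numerator would give $\lambda$ instead.

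## Appendix A: Definitions and conventions

We use the conventions of Refs. [3, 4], written in terms of morphisms. The category $\mathcal C_G^\times=\bigoplus_g\mathcal C_g$ is semisimple, with every sector nonzero. Its simple objects are the charges. The tensor product respects the grading, and the fusion rules have a vacuum $1$ and conjugates $\bar a$. Each splitting space $V^{ab}_c=\operatorname{Hom}(c,ab)$ has a chosen basis of vertices. The functor $\rho_g$ permutes the charges and sends $\mathcal C_h$ to $\mathcal C_{gh\bar g}$, with $\rho_0=\mathrm{id}$.

The basic data are the unitary matrices of natural isomorphisms

$$\begin{aligned}\alpha_{X,Y,Z}&:(XY)Z\to X(YZ),&\beta_{X,Y}&:XY\to{}^gY\,X\quad(X\in\mathcal C_g),\\ \mu&:{}^k(XY)\to{}^kX\,{}^kY,&\gamma&:{}^g({}^hZ)\to{}^{gh}Z.\end{aligned} \tag{A1}$$

Rows label the source, so matrix products are read from left to right. The dictionary is:

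- $F^{abc}_d$ is the matrix of $\alpha_{a,b,c}$ in the channel $d$.
- $R^{a_gb_h}_c$ is the matrix of $\beta:b\,{}^{\bar h}a\to ab$ in the channel $c$.
- $U_k(a,b;c)$ is the matrix of $v\mapsto\mu\circ{}^kv$ with target $V^{ab}_c$.
- $\eta_x(g,h)$ is the value of $\gamma$ with target $x$.

Labels fixed by fusion are omitted. All four maps are identities when an object argument is the vacuum. So are $\mu$ and $\gamma$ when an acting group element is $0$.

For objects of degrees $g,h,k,l$, the pentagon equation with obstruction $\mathscr O$ is

$$(1\otimes\alpha_{Y,Z,W})\circ\alpha_{X,YZ,W}\circ(\alpha_{X,Y,Z}\otimes1)=\mathscr O(g,h,k,l)\;\alpha_{X,Y,ZW}\circ\alpha_{XY,Z,W}. \tag{A2}$$

The heptagon equations are

$$B^U=(\mu\otimes1_X)\circ\beta_{X,YZ},\qquad(\gamma\otimes1_{XY})\circ B^\eta=\beta_{XY,Z}. \tag{A3}$$

Here, for $X\in\mathcal C_k$,

$$B^U:X(YZ)\xrightarrow{\alpha^{-1}}(XY)Z\xrightarrow{\beta}({}^kY\,X)Z\xrightarrow{\alpha}{}^kY(XZ)\xrightarrow{\beta}{}^kY({}^kZ\,X)\xrightarrow{\alpha^{-1}}({}^kY\,{}^kZ)X,$$

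and, for $X\in\mathcal C_g$ and $Y\in\mathcal C_h$,

$$B^\eta:(XY)Z\xrightarrow{\alpha}X(YZ)\xrightarrow{\beta}X({}^hZ\,Y)\xrightarrow{\alpha^{-1}}(X\,{}^hZ)Y\xrightarrow{\beta}({}^g({}^hZ)\,X)Y\xrightarrow{\alpha}{}^g({}^hZ)\,(XY).$$

*Brackets.* Mac Lane's argument [15] shows that any two composites of associators between two bracketings of a word are related by functoriality, naturality, and pentagons whose four arguments are consecutive subwords. If at most three letters have nontrivial degree, each such pentagon has an argument of degree $0$ and holds exactly. Rebracketing is then unique.

*Cohomology.* The coboundary is

$$\mathrm d\chi(g,h,k,l)=\frac{\chi(h,k,l)\,\chi(g,hk,l)\,\chi(g,h,k)}{\chi(gh,k,l)\,\chi(g,h,kl)}.$$

The bracketings of five objects form a polyhedron with three naturality squares and six pentagons. Multiplying Eq. (A2) over its faces gives $\mathrm d\mathscr O=1$. The same holds for $\widehat{\mathscr O}$, so Eq. (10) shows that $\mathscr O_r$ is a 4-cocycle.

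*Other axioms.* As in Ref. [4], consistency means Eqs. (A2) and (A3). When $\mathscr O=1$, the remaining coherence axioms of the categorical definition [16] follow by cancelling a nonzero tensor factor. Expanding $\beta_{X,YZW}$, $\beta_{XYZ,W}$, and $\beta_{XY,ZW}$ in two ways by Eq. (A3) gives, respectively, the associativity of $\mu$, the associativity of $\gamma$, and the monoidality of $\gamma$. Equivariance of $\beta$ follows by comparing the naturality of $\beta_{X,-}$ with respect to $\beta_{Y,Z}$ and that of $\beta_{-,Z}$ with respect to $\beta_{X,Y}$.
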